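\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcounter{num}[section]
\newcommand{\npa}{\addtocounter{num}{1}\medskip\noindent{\bf\arabic{section}.\arabic{num}}\;\;}
\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{$\square$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Lie algebraic characterization of\\ isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
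\maketitle

\begin{abstract}
The $k$-th Yau algebra of an isolated hypersurface singularity $f=0$ is the finite-dimensional Lie algebra of derivations of $\cO/((f)+\m^kJ(f))$. The Torelli problem asks whether it determines the singularity, and has been studied for particular weighted homogeneous families. We treat arbitrary isolated hypersurface singularities of dimension at least two. Among those with $\m^c\subset(f)+J(f)$, the $k$-th Yau algebra is a complete invariant for every $k\ge500c$, and every isomorphism of these Lie algebras agrees to high order with one induced by an isomorphism of germs. The linear bound is optimal up to the constant. In particular, the sequence of Yau algebras is a complete invariant, while no finite part of it is.
\end{abstract}

\section{Introduction}

The {\it recovery of a space from its vector fields} begins with the theorem of Pursell and Shanks \cite{PS} on smooth manifolds. It has analogues for normal affine varieties, due to Siebert \cite{Si}, and for supermanifolds, due to Grabowski, Kotov and Poncin \cite{GKP}. Hauser and M\"uller \cite{HM} proved that an isolated hypersurface singularity of dimension at least three is determined by its topological Lie algebra of vector fields. These theorems rest on the full Lie algebra of vector fields, which is infinite-dimensional as soon as the space has positive dimension.\medskip

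Singularity theory suggests a {\it finite-dimensional version}. Let $\m$ be the maximal ideal of $\cO=\C\{x_1,\dots,x_n\}$, let $f\in\m^2$ define an isolated singularity, and let $J(f)$ be the ideal generated by the derivatives $f_i=\partial_if$. Put
\[
I_k(f)=(f)+\m^kJ(f)\,,\qquad L^k(f)=\Der\big(\cO/I_k(f)\big)\,.
\]
By the Mather--Yau theorem \cite{MY,GLS}, for given $n$ each of the moduli algebras $\cO/I_k(f)$ determines the singularity. The Lie algebra $L^0(f)$ is the Yau algebra, and the $k$-th Yau algebras $L^k(f)$ were introduced by Hussain, Yau and Zuo \cite{HYZ}. The {\it Torelli problem} asks whether, and for which $k$, the abstract Lie algebra $L^k(f)$ still determines the singularity.

Seeley and Yau \cite{SY} gave a positive answer for $k=0$ within the families $\tilde E_7$ and $\tilde E_8$. Elashvili and Khimshiashvili \cite{EK} did so for simple singularities, with an exception in low dimension. Hu, Yau and Zuo \cite{HuYZ} showed that $L^1$ distinguishes the general members of $\tilde E_7$, but not those of $\tilde E_6$. See \cite{CHYZ,LY} for further work in this programme. The answers known to us concern particular weighted homogeneous families and rest on explicit computation of the Lie algebras.\medskip

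Here we make no assumption of homogeneity. Let $c(f)$ be the least $c$ such that $\m^c\subset I_0(f)$; it is at most the Tjurina number $\tau(f)=\dim\cO/I_0(f)$. We prove that two isolated hypersurface singularities $f,g$ of dimension at least two are isomorphic as soon as $L^k(f)\simeq L^k(g)$ for one $k\ge500\max(c(f),c(g))$. Conversely, in every such dimension we construct nontrivial families, of arbitrarily large multiplicity, along which $L^k$ is constant for all $k$ up to a fixed fraction of $c(f)$. We have not tried to optimize the constants. Plane curves are covered only after suspension (Remark \ref{curves}).

The method comes from \cite{GKP}. There, $\ad$-nilpotent ideals give a filtration that every isomorphism respects, and the functions on the base appear as an ideal of $\ad$-nilpotent elements on which vector fields act by differentiation. We use both devices. Since $L^k(f)$ may itself be nilpotent, we keep track of the index of nilpotency. Since there is no Euler field, we look for the functions among the quadratic expressions in $\ad L^k(f)$. Expressing functions through the adjoint representation is an idea of Razmyslov \cite{Ra}; see also Skryabin \cite{Sk} for isomorphisms of Lie rings of derivations. The expressions we use are of the kind called differentiators by Billig and Futorny \cite{BF}, and the recognition of functions among differential operators by nilpotency goes back to \cite{GP}. The new point is that this can be carried out over an Artinian ring, losing only a fixed proportion of the precision.\medskip

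In section 2 we show that the order filtration of $L^k(f)$ and the multiplications by functions of high order are intrinsic, up to controlled errors. In section 3 we recover a jet of the singularity. Section 4 passes from jets to germs and constructs the counterexamples for small $k$.

\section{Lie algebra of a moduli algebra}

\npa We fix integers $c\ge1$ and $k\ge500c$, and a germ $f$ in $n\ge3$ variables with $c(f)\le c$. Let $R=\cO/(f)$, let $J\subset R$ be the image of $J(f)$, and put
\[
A=R/\m^kJ\,,\qquad \g=\Der A=L^k(f)\,.
\]
We write $\m$ also for the maximal ideals of $R$ and $A$. For real $N$, the symbol $\m^N$ means $\m^{\lceil N\rceil}$, which is the whole ring if $N\le0$. In $R$ we have $\m^{k+c}\subset\m^kJ\subset\m^k$, so $A/\m^N=R/\m^N$ for $N\le k$.

Let $\nu$ be the multiplicity of $f$ and $f^0$ its initial form. The ring $\gr R=\C[x]/(f^0)$ is Cohen--Macaulay of dimension at least two. We choose linear coordinates such that $x_1,x_2$ is a regular sequence in it. Part (iii) of the following lemma is a case of the classical Jacobian estimate for conductors, cf.\ \cite{LS}.

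\begin{lemma}\label{division}
Let $a,a_1,a_2\in A$, let $N\le k$, and let $s,e$ be positive integers.
\begin{itemize}
\item[\rm(i)] If $x_1^sa\in\m^N$, then $a\in\m^{N-s}$. In particular, $Ja\subset\m^N$ implies $a\in\m^{N-c}$.
\item[\rm(ii)] If $x_2^sa_1-x_1^sa_2\in\m^N$, then $a_1\in x_1^sA+\m^{N-s}$.
\item[\rm(iii)] If $a^e\in\m^N$, then $a\in\m^{N/e-c}$.
\end{itemize}
\end{lemma}

\proof We may work in $R$. Part (i) holds because $x_1$ is not a zero divisor in $\gr R$ and $x_1^c\in J$. Part (ii) holds because $x_2$ is not a zero divisor in $\gr(R/x_1^sR)=\gr R/(x_1^s)$.

For (iii), take any linear coordinates $y_1,\dots,y_{n-1},y$ such that $f^0$ does not vanish on the $y$-axis. Then $R=P[y]/(W)$, where $P=\C\{y_1,\dots,y_{n-1}\}$ and $W=y^\nu+\sum w_iy^{\nu-i}$ with $\ord w_i\ge i$. Extend the order valuation of $P$ to a valuation $v$ of an algebraic closure of its fraction field. The roots $r_1,\dots,r_\nu$ of $W$ are distinct, since $f$ is reduced, and satisfy $v(r_l)\ge1$. Hence $a^e\in\m^N$ gives $v(a(r_l))\ge N/e$. The representative of $aW'$ of degree less than $\nu$ in $P[y]$ is
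\[
\sum_l a(r_l)\prod_{l'\ne l}(y-r_{l'})\,,
\]
as one sees by evaluating at the roots. All its coefficients have order at least $N/e$, so $aW'\in\m^{N/e}$. In $R$, the element $W'$ is a unit times the derivative of $f$ along the $y$-axis. The admissible axes span $\C^n$, so $Ja\subset\m^{N/e}$, and (i) applies. \qed

Every derivation of $A$ preserves the nilradical $\m$. Therefore
\[
\g^{(N)}=\{\xi\in\g\mid\xi(A)\subset\m^N\}
\]
is both a Lie ideal and an $A$-submodule of $\g$. We have $\g^{(1)}=\g$, $\g^{(k+c)}=0$ and $[\g^{(N)},\g^{(M)}]\subset\g^{(N+M-1)}$ for $N,M\ge1$.

The Hamiltonian fields $H_{ij}=f_i\partial_j-f_j\partial_i$ annihilate $f$ and preserve $\m$. They preserve $J$, since $H_{ij}(f_l)=[H_{ij},\partial_l]f$. Thus they belong to $\g$. Every $\zeta\in\g$ satisfies $\sum_jf_j\zeta(x_j)=0$, so
\begin{equation}\label{ham}
\sum_j\zeta(x_j)H_{ij}=f_i\zeta\,,\qquad \sum_jH_{ij}(x_j)=(n-1)f_i\,.
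\end{equation}
As $H_{ij}(x_j)=f_i$ for $j\ne i$, Lemma \ref{division}(i) shows that, for $a\in A$ and $N\le k$,
\begin{equation}\label{faithful}
a\g\subset\g^{(N)}\quad\Longrightarrow\quad a\in\m^{N-c}\,.
\end{equation}

We regard elements of $A$ as operators on $\g$, acting by multiplication. Two linear operators on $\g$ are called {\it congruent modulo} $\g^{(N)}$ if their difference takes values in $\g^{(N)}$.

\begin{lemma}\label{hartogs}
Let $T$ be a linear operator on $\g$ and let $N\le k$. If $x_1^sT$ and $x_2^sT$ are congruent modulo $\g^{(N)}$ to elements of $A$, then $T$ is congruent modulo $\g^{(N-c-2s)}$ to an element of $A$.
\end{lemma}

\proof Let $x_i^sT$ be congruent to $t_i\in A$. By (\ref{faithful}), $x_2^st_1-x_1^st_2\in\m^{N-c}$. Lemma \ref{division}(ii) gives $t\in A$ with $t_1-x_1^st\in\m^{N-c-s}$. Then $x_1^s(T-t)$ takes values in $\g^{(N-c-s)}$, and Lemma \ref{division}(i) applies. \qed

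\npa Let $U$ be the linear span of the operators $\ad\xi\,\ad\eta$ on $\g$, with $\xi,\eta\in\g$. This space depends only on the Lie bracket, and its elements preserve every ideal of $\g$. We shall use the identities
\begin{equation}\label{leibniz}
[\ad\xi,a]=\xi(a)\,,\qquad \ad(a\xi)=a\ad\xi-E(\xi,a)\,,
\end{equation}
where $E(\xi,a)\zeta=\zeta(a)\xi$.

\begin{proposition}\label{quadratic}
Multiplication by any element of $\m^{2c}$ belongs to $U$.
\end{proposition}

\proof For $p,q\in A$ and $\xi,\eta,\zeta\in\g$ we have
\begin{align*}
[p\xi,[q\eta,\zeta]]={}&pq[\xi,[\eta,\zeta]]+p\xi(q)[\eta,\zeta]-p\zeta(q)[\xi,\eta]-q\,[\eta,\zeta](p)\,\xi\\
&-p\,\xi(\zeta(q))\,\eta+\eta(p)\zeta(q)\,\xi\,.
\end{align*}
Add these identities for $(p,q)=(a,b)$ and $(b,a)$, and subtract those for $(ab,1)$ and $(1,ab)$. The terms of the first line cancel, and we find that $U$ contains the operator
\[
\zeta\mapsto\big(\xi(a)\zeta(b)+\xi(b)\zeta(a)\big)\eta+\big(\eta(a)\zeta(b)+\eta(b)\zeta(a)\big)\xi\,.
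\]
Put $\eta=H_{ij}$, $b=x_j$ and sum over $j$. By (\ref{ham}), $U$ contains
\[
f_i\big(\xi(a)+(n+1)E(\xi,a)\big)\,.
\]
Now put $\xi=uH_{lj}$, $a=x_j$, with $u\in A$, and sum over $j$ again. The result is $2n\,uf_if_l$. Hence $U$ contains the multiplications by $J^2A\supset\m^{2c}$. \qed

\begin{proposition}\label{nilideal}
Let $\mathfrak k$ be an ideal of $\g$ such that $(\ad\mathfrak k)^e\g=0$. Then $\mathfrak k\subset\g^{((k-c)/e-3c)}$.
\end{proposition}

\proof Consider the ideals $\gamma_0=\g$ and $\gamma_{j+1}=[\mathfrak k,\gamma_j]$. Let $\xi\in\mathfrak k$ and $h\in\m^{2c}$. By Proposition \ref{quadratic}, $h$ preserves each $\gamma_j$, so $\xi(h)=[\ad\xi,h]$ maps $\gamma_j$ into $\gamma_{j+1}$. Thus $\xi(h)^e\g=0$. By (\ref{faithful}) and Lemma \ref{division}(iii), $\xi(h)\in\m^{(k-c)/e-c}$. For any $a\in A$, this ideal therefore contains
\[
x_1^{2c}\xi(a)=\xi(x_1^{2c}a)-a\,\xi(x_1^{2c})\,,
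\]
and Lemma \ref{division}(i) finishes the proof. \qed

\begin{cor}\label{filtration}
Let $g$ be another germ in at least three variables with $c(g)\le c$, and let $\h=L^k(g)$. Every Lie algebra isomorphism $\psi\colon\g\to\h$ satisfies
\[
\psi(\g^{(N)})\subset\h^{(0.9N-4c)}\qquad\text{for all }N\le k/12\,.
\]
\end{cor}

\proof We may assume $N>1$. For $e=\lceil(k+c)/(N-1)\rceil$ we have $(\ad\g^{(N)})^e\g=0$, and
\[
\frac{k-c}{e}\ge(N-1)\,\frac{k-c}{k+c+N}\ge0.9(N-1)\ge0.9N-c\,.
\]
Apply Proposition \ref{nilideal} to the ideal $\psi(\g^{(N)})$ of $\h$. \qed

\npa The multiplications by $\m^{2c}$ form a commutative algebra inside $U$ which is stable under commutators with $\ad\g$. We now show that these properties characterize multiplications, up to terms of high order.

\begin{proposition}\label{functions}
Let $\mathfrak c\subset U$ be a linear space of commuting operators which is closed under composition and satisfies $[\ad\g,\mathfrak c]\subset\mathfrak c$. Then every $T\in\mathfrak c$ is congruent modulo $\g^{(k/12-5c)}$ to an element of $A$.
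\end{proposition}

\proof Write $T=\sum\ad X\ad Y$, a finite sum over pairs $X,Y\in\g$. All operators below preserve every $\g^{(N)}$. For $a,b\in A$, formula (\ref{leibniz}) gives
\begin{align*}
P_a&:=[T,a]=\sum\big(X(a)\ad Y+Y(a)\ad X+X(Y(a))\big)\,,\\
\sigma(a,b)&:=[P_a,b]=\sum\big(X(a)Y(b)+Y(a)X(b)\big)\in A\,.
\end{align*}
In particular, threefold commutators with elements of $A$ vanish on $U$.

\medskip\noindent{\it Step 1: $\sigma$ has high order.} The fourfold commutator of $T^2$ with $a$ is $6\sigma(a,a)^2$. It is the zero operator, since $T^2\in U$. By (\ref{faithful}), Lemma \ref{division}(iii) and polarization,
\[
\sigma(a,b)\in\m^{N_1}\,,\qquad N_1=(k-3c)/2\,.
\]
This holds for every element of $\mathfrak c$.

\medskip\noindent{\it Step 2: $P_a$ has high order.} In this step $\equiv$ denotes congruence modulo $\g^{(N_1)}$ for operators, and modulo $\m^{N_1}$ for functions. By Step 1, each $P_a$ is $A$-linear modulo $\g^{(N_1)}$. For $S\in\mathfrak c$, Step 1 applied to $T$, $S$ and $TS$ gives
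\[
[T,a][S,b]+[T,b][S,a]\equiv0\,.
\]
With $S=T$ we obtain $P_aP_b\equiv-P_bP_a$ and $P_a^2\equiv0$. Next take $S=[T,\ad\xi]$ and $b=a$. Since $[S,a]=[P_a,\ad\xi]+P_{\xi(a)}$, we obtain
\[
P_a(\ad\xi)P_a\equiv P_aP_{\xi(a)}\,.
\]
Replace $\xi$ by $b\xi$ and subtract $b$ times the original congruence. By (\ref{leibniz}) and $P_{b\xi(a)}=P_b\,\xi(a)+bP_{\xi(a)}$, the result is
\begin{equation}\label{sandwich}
P_aE(\xi,b)P_a\equiv-\xi(a)P_aP_b\equiv\xi(a)P_bP_a\,.
\end{equation}
Put $z=\sum X(Y(b))$. The formula for $P_b$ gives, for all $\zeta\in\g$,
\[
(P_b\zeta)(b)=\sigma(b,\zeta(b))-\tfrac12\zeta(\sigma(b,b))+z\,\zeta(b)\equiv z\,\zeta(b)\,.
\]
As $P_b^2\equiv0$, it follows that $z^2\zeta(b)\equiv0$ for all $\zeta$. In particular, $w=(P_a\xi)(b)$ satisfies $z^2w\equiv0$. Applying (\ref{sandwich}) to $\xi$ and evaluating on $b$, we find $w^2\equiv\xi(a)zw$. Hence $w^3\equiv\xi(a)^2z^2w\equiv0$, and Lemma \ref{division}(iii) gives
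\[
w\in\m^{N_2}\,,\qquad N_2=(k-9c)/6\,.
\]
Since $a,b,\xi$ are arbitrary, $T$ is $A$-linear modulo $\g^{(N_2)}$.

\medskip\noindent{\it Step 3: $T$ is close to a multiplication.} Now $\equiv$ refers to $N_2$. Commutativity of $\mathfrak c$ gives $[T,[T,\ad\xi]]=0$ for all $\xi$. By (\ref{leibniz}) and Step 2, $[T,[T,E(\xi,b)]]\equiv0$. Apply this to $\zeta$ and evaluate on $a$. With $\alpha_i=(T^i\xi)(a)$ and $\beta_i=(T^i\zeta)(b)$, we get
\[
\alpha_2\beta_0-2\alpha_1\beta_1+\alpha_0\beta_2\equiv0\,.
\]
The special case $(\xi,a)=(\zeta,b)$ shows that $\alpha_1^2\equiv\alpha_0\alpha_2$ and $\beta_1^2\equiv\beta_0\beta_2$. Consequently
\[
(\alpha_1\beta_0-\alpha_0\beta_1)^2\equiv\alpha_0\beta_0\,(\alpha_2\beta_0-2\alpha_1\beta_1+\alpha_0\beta_2)\equiv0\,.
\]
By Lemma \ref{division}(iii), $\alpha_1\beta_0-\alpha_0\beta_1\in\m^{N_3}$, where $N_3=(k-21c)/12$. This says that the operator $\zeta(b)\,T$ is congruent modulo $\g^{(N_3)}$ to the function $(T\zeta)(b)$. The elements $\zeta(b)$ include all the $f_i$, so they generate an ideal containing $x_1^c$ and $x_2^c$. Lemma \ref{hartogs} with $s=c$ completes the proof, because $N_3-3c\ge k/12-5c$. \qed

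\section{Lie algebras and jets of singularities}

Let $f$ and $g$ define isolated hypersurface singularities of dimension at least two, possibly in different numbers of variables. Assume $c(f),c(g)\le c$ and $k\ge500c$. We keep the notation $A,\m,\g$ for $f$, and write $B,\n,\h$ for the corresponding objects attached to $g$. The coordinates playing the role of $x_1,x_2$ for $g$ are denoted by $y_1,y_2$.

\begin{theorem}\label{jets}
Let $N=\lceil k/100\rceil$. For every Lie algebra isomorphism $\psi\colon\g\to\h$ there is an algebra isomorphism $\theta\colon A/\m^N\to B/\n^N$ such that $\psi(\xi)=\theta\circ\xi\circ\theta^{-1}$ on $B/\n^N$ for all $\xi\in\g$.
\end{theorem}

\proof Identify $\g$ with $\h$ by means of $\psi$. We then have one Lie algebra, with one space $U$, carrying two filtrations and two module structures. Put $M=k/12-5c$, so that $M\ge36c$. By Propositions \ref{quadratic} and \ref{functions}, every element of $\m^{2c}$ is congruent modulo $\h^{(M)}$ to an element of $B$. Likewise, every element of $\n^{2c}$ is congruent modulo $\g^{(M)}$ to an element of $A$.

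We first extend this to all of $A$ and $B$. For $i=1,2$, choose $h_i\in A$ congruent to $y_i^{8c}$ modulo $\g^{(M)}$. The operator $y_i^{8c}$ takes values in $\h^{(8c)}$, which lies in $\g^{(3.2c)}$ by Corollary \ref{filtration}. Hence $h_i\g\subset\g^{(3.2c)}$, and $h_i\in\m^{2c}$ by (\ref{faithful}).

Let $a\in A$. The composite $y_i^{8c}\circ a$ is congruent to $h_ia$ modulo $\g^{(M)}\subset\h^{(0.9M-4c)}$. As $h_ia\in\m^{2c}$, this is in turn congruent modulo $\h^{(M)}$ to an element of $B$. Lemma \ref{hartogs}, applied to $B$ with $s=8c$, yields $\theta(a)\in B$ such that
\begin{equation}\label{theta}
(a-\theta(a))\,\g\subset\h^{(M')}\,,\qquad M'=0.9M-21c=0.075k-25.5c\,.
\end{equation}
Symmetrically, for $b\in B$ there is $\theta'(b)\in A$ with $(b-\theta'(b))\,\g\subset\g^{(M')}$. Put $M''=0.9M'-4c$. Since $k\ge500c$,
\[
M'-c\ge M''-c=0.0675k-27.95c\ge k/100\,.
\]

By (\ref{faithful}), property (\ref{theta}) determines $\theta(a)$ modulo $\n^N$. It is preserved under linear combinations. It is also preserved under products, because
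\[
aa'\zeta\equiv\theta(a)(a'\zeta)\equiv\theta(a)\theta(a')\zeta\pmod{\h^{(M')}}\,.
\]
So $\theta$ defines a unital homomorphism $A\to B/\n^N$, which factors through $A/\m^N$. The same applies to $\theta'$. By Corollary \ref{filtration}, the operator $a-\theta'(\theta(a))$ takes values in $\h^{(M')}+\g^{(M')}\subset\g^{(M'')}$. Hence $a-\theta'(\theta(a))\in\m^N$. Together with the symmetric statement, this shows that $\theta$ is an isomorphism.

Finally, $\h^{(M')}$ is an ideal, so the operator
\[
[\ad\xi,a-\theta(a)]=\xi(a)-\psi(\xi)(\theta(a))
\]
takes values in it. Therefore $\theta(\xi(a))=\psi(\xi)(\theta(a))$ modulo $\n^N$. \qed

\section{Lie algebras of hypersurface singularities}

\subsection{General case}

Let $R$ and $R'$ be the local rings of the hypersurfaces $f=0$ and $g=0$, and let $\n$ also denote the maximal ideal of $R'$.

\begin{theorem}\label{main}
Let $f$ and $g$ define isolated hypersurface singularities of dimension at least two, and let $k\ge500\max(c(f),c(g))$. For every Lie algebra isomorphism $\psi\colon L^k(f)\to L^k(g)$ there is an isomorphism of analytic algebras $\phi\colon R\to R'$ such that $\psi(\xi)=\phi\circ\xi\circ\phi^{-1}$ on $R'/\n^{\lceil k/125\rceil}$ for all $\xi\in L^k(f)$.
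\end{theorem}

\proof We combine Theorem \ref{jets} with the usual finite determinacy argument. Let $c=\max(c(f),c(g))$ and take $\theta$ and $N$ from that theorem. Since $N\ge5c$, the two embedding dimensions agree. Lift the $\theta(x_i)$ to elements $X_i\in R'$. They generate $\n$, and $f(X)\in\n^N$. Substituting $X$ in the inclusion $\m^c\subset I_0(f)$ and using Nakayama's lemma, we get
\[
\n^c\subset\big(f_1(X),\dots,f_n(X)\big)\,.
\]
Thus $f(X)=\sum u_if_i(X)$ with $u_i\in\n^{N-c}$, and Taylor's formula gives $f(X-u)\in\n^{2N-2c}$. As $2N-2c>N$, iteration produces a formal solution of $f(\widetilde X)=0$ with $\widetilde X\equiv X$ modulo $\n^{N-c}$.

By Artin's theorem \cite{Ar}, a formal solution of a system of analytic equations can be approximated to any order by convergent solutions. So we may take $\widetilde X_i\in R'$. The resulting homomorphism $\phi\colon R\to R'$ is surjective. An isolated hypersurface singularity of dimension at least two is normal, so $R$ is a domain; since $\dim R=\dim R'$, the map $\phi$ is injective. It agrees with $\theta$ modulo $\n^{N-c}$, and $N-c\ge k/125$. \qed

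\subsection{Exceptional low order cases}

We now show that $k$ has to grow linearly with $c$. Fix integers $n\ge3$, $k\ge0$ and $q\ge3k+9$, and put
\[
\nu=(3n-2)q-1\,,\qquad\mu_i=\frac{(x_1\cdots x_n)^{3q}}{x_i^{2q}}\,,\qquad p=\sum_i\mu_i\,.
\]
The polynomial $p$ is homogeneous of degree $\nu+1$, and all its exponents are at most $3q$. In the next two lemmas, $f$ is any germ of the form
\begin{equation}\label{class}
f\in x_1^\nu+\dots+x_n^\nu+p+\m^{\nu+2}\,.
\end{equation}
The initial form of $f_i$ is $\nu x_i^{\nu-1}$. Hence the singularity is isolated, and $c(f)\le n(\nu-2)+1$ by Nakayama's lemma. The ideal $I_0(f)$ is generated by the $f_i$ together with
\[
\hat p=\sum x_if_i-\nu f\in p+\m^{\nu+2}\,.
\]
We write $\Theta=\Der\cO$ and $p_i=\partial_ip$.

\begin{lemma}\label{syzygy}
Let $r\le2\nu-3q$. If $\sum a_if_i+b\hat p\in\m^r$, then $a_i\in\m^{r-\nu+1}$ and $b\in\m^{r-\nu-1}$.
\end{lemma}

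\proof Otherwise the lowest terms give a nontrivial homogeneous relation $\nu\sum a_i^0x_i^{\nu-1}+b^0p=0$ of degree less than $2\nu-3q$. All exponents in $b^0p$ are at most $\nu-2$, so $b^0=0$. No monomial of this degree is divisible by two of the $x_i^{\nu-1}$, so all $a_i^0=0$, a contradiction. \qed

\begin{lemma}\label{order}
Every $\delta\in\Theta$ which preserves $I_k(f)$ lies in $\m^s\Theta$, where $s=2(n-1)q-k-3$.
\end{lemma}

\proof The field $\delta$ preserves $\m$. Suppose that its lowest homogeneous part $\delta^0\ne0$ has coefficients of degree $j$, with $1\le j<s$. Then
\begin{equation}\label{room}
k+j+3q\le(2n+1)q-4\le\nu-3\,.
\end{equation}
Fix $i$, and let $y$ be the $k$-th power of a variable other than $x_i$. Since $\delta(yf_i)\in I_k(f)\subset I_0(f)$, we can write
\[
y\,\delta(f_i)=\sum_la_lf_l+b\hat p\,.
\]
The left side lies in $\m^{k+j+\nu-2}$, so $a_l\in\m^{k+j-1}$ and $b\in\m^{k+j-3}$ by Lemma \ref{syzygy}. Denote by $a_l^0$, $b^0$ the parts of these degrees, and by $b^1$ the next part of $b$. In degree $k+j+\nu-2$ we have
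\[
\nu(\nu-1)x_i^{\nu-2}y\,\delta^0(x_i)=\nu\sum_la_l^0x_l^{\nu-1}+b^0p\,.
\]
By (\ref{room}), all exponents in $b^0p$ are less than $\nu-2$, and no monomial of this degree has two exponents $\ge\nu-2$. Hence $b^0=0$, $a_l^0=0$ for $l\ne i$, and
\[
\delta^0(x_i)=u_ix_i\,,\qquad a_i^0=(\nu-1)yu_i
\]
for a form $u_i$ of degree $j-1$. In the next degree, discard the monomials with an exponent $\ge\nu-2$. By (\ref{room}), what remains is the identity
\[
y\big(\delta^0(p_i)-(\nu-1)u_ip_i\big)=b^1p\,.
\]

Let $Z$ be the zero set of $p$ in $(\C^*)^n$, and put $e_i=x_i\partial_i$, so that $\delta^0=\sum u_le_l$. The last identity says that $\sum_lu_l\,e_le_ip=\nu u_i\,e_ip$ on $Z$. On $Z$ we also have
\[
e_ip=-2q\mu_i\,,\qquad e_le_ip=-6q^2(\mu_i+\mu_l)+4q^2\delta_{il}\mu_i\,,
\]
where $\delta_{il}$ is the Kronecker symbol. Since $\nu+2q=3nq-1$, we obtain on $Z$, for all $i$,
\[
(3nq-1)\,\mu_iu_i=3q\Big(\sum_l\mu_lu_l+\mu_i\sum_lu_l\Big)\,.
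\]
Summing over $i$ and using $\sum\mu_i=0$ gives $\sum\mu_lu_l=0$. Dividing by $\mu_i$ and summing again gives $\sum u_l=0$. So every $u_i$ vanishes on $Z$.

The polynomial $Q=p/(x_1\cdots x_n)^q$ has degree $2(n-1)q$ and is divisible by no variable. It is reduced, since $e_ip\ne0$ on $Z$. Thus $Q$ divides $u_i$, whose degree is smaller. Hence all $u_i=0$, contradicting $\delta^0\ne0$. \qed

\begin{theorem}\label{sharp}
For all $n\ge3$ and $q\ge9$ there is a family $f+th$, $t\in\C$, of isolated hypersurface singularities in $\C^n$, of multiplicity $\nu=(3n-2)q-1$ and with $c(f+th)\le n\nu$, such that
\begin{itemize}
\item[\rm(i)] $L^k(f+th)\simeq L^k(f)$ for all $t$ and all $0\le k\le q/3-3$;
\item[\rm(ii)] each member is isomorphic to only finitely many other members.
\end{itemize}
\end{theorem}

\proof Let $f=\sum x_i^\nu+p$ and $c=c(f)$, and choose a monomial $h\notin I_0(f)$ of degree $c-1$. The ideal $I_0(f)$ is contained in $(x_1^{\nu-1},\dots,x_{n-1}^{\nu-1},x_n)$, so it does not contain $(x_1x_2)^{\nu-2}$. Hence $c\ge2\nu-3$, and $f'=f+th$ is of the form (\ref{class}).

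Fix $k\le q/3-3$, take $s$ from Lemma \ref{order}, and put $r=\nu+k+3$. From $q\ge3k+9$ we get
\begin{equation}\label{numbers}
r\le2\nu-3q\,,\qquad r\le c-2\,,\qquad r\le2s-1\,,\qquad s\ge k+5\,.
\end{equation}

{\it The ideals.} Let $I=I_k(f)$ and $I'=I_k(f')$. With $a_1,\dots,a_n,b\in\cO$ associate
\[
w=\sum a_if_i+bf\,,\qquad w'=\sum a_if'_i+bf'\,.
\]
Then $w'-w=t(\sum a_i\partial_ih+bh)\in\m^{c-2}$. We have $w=\sum(a_i+bx_i/\nu)f_i-bp/\nu$. If $w\in\m^r$, Lemma \ref{syzygy} therefore gives $b\in\m^{k+2}$ and $a_i\in\m^{k+3}$. Thus
\begin{equation}\label{close}
w\in\m^r\quad\Longrightarrow\quad w'-w\in\m^{c+k+1}\,.
\end{equation}
Applied to $w\in\m^c\subset I_0(f)$, this gives $\m^c\subset I_0(f')+\m^{c+1}$, whence $\m^c\subset I_0(f')$. So both $I$ and $I'$ contain $\m^{c+k}$.

Now let the $a_i$ range over $\m^k$, so that $w$ ranges over $I$ and $w'$ over $I'$. By (\ref{close}), the class of $w'-w$ modulo $\m^{c+k}$ is a linear function of the class of $w$ modulo $\m^r$. Hence there is a $\C$-linear map $\lambda\colon\cO\to\m^{c-2}$, vanishing on $\m^r$, such that $w+\lambda(w)\equiv w'$ modulo $\m^{c+k}$. By (\ref{numbers}), $\lambda^2=0$. So $\Lambda=1+\lambda$ is a linear bijection of $\cO$ which fixes $\m^r$ pointwise, and
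\begin{equation}\label{ideals}
\Lambda(I)=I'\,,\qquad I\cap\m^r=I'\cap\m^r\,.
\end{equation}

{\it The Lie algebras.} Let $D,D'\subset\Theta$ consist of the fields preserving $I$ and $I'$, respectively. Then $L^k(f)=D/I\Theta$ and $L^k(f')=D'/I'\Theta$. By Lemma \ref{order}, $D$ and $D'$ lie in $\m^s\Theta$. For $\delta\in\m^s\Theta$ and $w\in I\subset\m^{\nu-1}$ we have
\[
\delta(w)\in\m^{\nu+s-2}\subset\m^r\,,\qquad\delta(\lambda(w))\in\m^{c+s-3}\subset\m^{c+k}\,.
\]
By (\ref{ideals}), $\delta(w)\in I$ if and only if $\delta(\Lambda(w))\in I'$. Therefore $D=D'$. Moreover $\m^{c-2}\Theta\subset D$, since these fields map $I$ into $\m^{c+\nu-4}\subset\m^{c+k}$.

Let $\Lambda$ act on the coefficients of vector fields. It gives a linear bijection of $D$ carrying $I\Theta$ onto $I'\Theta$. It fixes $[D,D]\subset\m^{2s-1}\Theta\subset\m^r\Theta$ pointwise. Finally, $[D,\m^{c-2}\Theta]\subset\m^{c+k}\Theta\subset I'\Theta$. Consequently, for $\delta,\eta\in D$,
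\[
[\Lambda\delta,\Lambda\eta]\equiv[\delta,\eta]=\Lambda[\delta,\eta]\pmod{I'\Theta}\,,
\]
and $\Lambda$ induces the isomorphism required in (i).

{\it The singularities.} By (\ref{ideals}) for $k=0$, we have $h\notin I_0(f')$ for every $t$. In the jet space $\cO/\m^c$, a contact orbit is a smooth locally closed subvariety, and its tangent space at $f'$ is the image of $(f')+\m J(f')$; see \cite[Ch.~I, \S2]{GLS}. If an orbit met the line $f+th$ in infinitely many points, it would contain all but finitely many points of that line. Then $h\in(f')+\m J(f')+\m^c\subset I_0(f')$ for some $t$, a contradiction. This proves (ii). \qed

\begin{rem}\label{curves}{\rm
Lemma \ref{hartogs} needs dimension at least two, and we do not know whether Theorem \ref{main} holds for plane curves. However, $f(x,y)$ and $f(x,y)+z^2$ have the same Tjurina algebra. By the Mather--Yau theorem, $L^k(f+z^2)$ is therefore a complete invariant of plane curve singularities with $c(f)\le k/500$.}
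\end{rem}

For $n=3$ and $q=3k+9$, the singularities of Theorem \ref{sharp} satisfy $c(f+th)\le63(k+3)$. Together with Theorem \ref{main}, this gives our conclusion.

\begin{cor}
Two isolated hypersurface singularities $f,g$ of dimension at least two are isomorphic if and only if $L^k(f)\simeq L^k(g)$ for some, equivalently for every, $k\ge500\max(\tau(f),\tau(g))$. In no such dimension does a fixed finite set of Yau algebras suffice for all singularities. If $\kappa(c)$ is the least integer such that every $L^k$ with $k\ge\kappa(c)$ is a complete invariant of these singularities under the condition $c(f)\le c$, then
\[
c/63-3<\kappa(c)\le500c\,.
\]
\end{cor}

\end{document}
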